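\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbf T}
\newcommand{\cO}{\mathscr O}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cW}{\mathscr W}
\newcommand{\cN}{\mathscr N}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\cH}{\mathscr H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Contractions that vanish in families of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

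\begin{abstract}
We show that a birational contraction of a Calabi--Yau manifold which disappears under deformation is generically of Mukai type, provided that its general exceptional fiber is normal. For smooth exceptional loci fibered smoothly over their image, this extends Wilson's theorem on threefolds to every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ample cone of a projective manifold records its morphisms to other projective varieties, and one would like to know how this cone varies in a family. For Fano manifolds it is locally constant, by Wi\'sniewski \cite{Wis91}. For manifolds with trivial canonical bundle it can shrink on special fibers. This happens on a K3 surface that acquires a $(-2)$-curve. Wilson \cite{Wil92} proved that on a Calabi--Yau threefold it can only be caused by a surface which is quasi-ruled over an elliptic curve. In higher dimension there is a further cause, namely a Lagrangian $\PP^k$ in a holomorphic symplectic $2k$-fold, the center of a Mukai flop \cite{Muk84}.

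These phenomena can be described in a uniform way. We work over $\C$. Let $\pi\colon\cX\to C$ be a smooth quasi-projective morphism of relative dimension $n$ to a smooth curve, let $0\in C$, and set $X=\cX_0$. Assume that $K_{\cX}$ is trivial over a neighborhood of $0$. A \emph{vanishing contraction} at $0$ is a projective birational morphism $f\colon\cX\to\cY$ over $C$, with $\cY$ normal, whose exceptional locus $\Exc(f)$ is nonempty and contained in $X$. We allow $C$ to be replaced by an \'etale neighborhood of $0$. When $\pi$ is projective, we require $\cY$ to be projective over $C$. Exceptional loci and fibers of $f$ always carry their reduced structure.

Suppose that $\pi$ is projective and that a line bundle on $\cX$ is ample on the generic fiber but not on $X$. Move from a $\pi$-ample class towards it until ampleness on $X$ is lost. The rationality and base point free theorems \cite[Chapter 3]{KM98} then produce a vanishing contraction. Thus extending Wilson's theorem amounts to classifying vanishing contractions, and the question is whether higher dimensions bring anything besides Mukai's examples. We prove that they do not when the exceptional fibers are normal.

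\begin{thm}\label{thm:main1}
Let $f\colon\cX\to\cY$ be a vanishing contraction, and let $S$ be an irreducible component of $f(\Exc(f))$. Assume that the fiber $P$ of $f$ over a general point of $S$ is normal, and set $k=\dim P$. Then $P\cong\PP^k$ and $\dim S=n-2k$. Moreover, in a general slice of $X$ transversal to $S$, an analytic neighborhood of $P$ is isomorphic to a neighborhood of the zero section of $T^*\PP^k$.
\end{thm}

In particular, the slice is holomorphic symplectic near $P$, although no $2$-form appears in the hypotheses.

We call a vanishing contraction \emph{elementary} if $\Exc(f)$ has a connected component $Z$ such that the variety $S=f(Z)$ and the morphism $Z\to S$ are smooth. For these we obtain the analog of Wilson's elliptic ruled surfaces, together with a finiteness statement.

\begin{thm}\label{thm:main2}
Let $\pi\colon\cX\to C$ be a smooth projective family of manifolds with trivial canonical bundle over a smooth quasi-projective curve.
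\begin{enumerate}
\item For an elementary vanishing contraction, $Z\to S$ is a $\PP^k$-bundle, where $k$ is the codimension of $Z$ in $X$. The bundle $N_{Z/X}$ restricts to $\Omega^1_{\PP^k}$ on every fiber, and $K_S$ is trivial.
\item The family admits an elementary vanishing contraction at only finitely many points of $C$.
\end{enumerate}
\end{thm}

In (2) no bound is imposed on the degree of the line bundles defining the contractions, and the cone conjecture is not used.

These results fall short of a complete classification. We do not know how to remove the normality assumption, and so we do not prove that the ample cone jumps at only finitely many points of an arbitrary family. Remark~\ref{rem:final} explains the obstacle.

When $X$ is assumed to be holomorphic symplectic, the local description of isolated contractions is stated in \cite[Theorem 8.3]{CMSB02}, and it is proved in dimension four in \cite{WW03}. There a smooth fiber is Lagrangian, so its normal bundle is known in advance. Two-dimensional fibers of contractions of fourfolds are studied in \cite{AW98}. The first step of our proof, which shows that $P\cong\PP^k$, follows known arguments \cite{Wis91,CMSB02,HN13}.

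The main point is to determine the normal bundle. Contractibility alone does not make it negative on curves, as Laufer's example $\cO(1)\oplus\cO(-3)$ shows \cite{Lau81}. We first deduce from Nakano vanishing that all its subsheaves have negative degree. We then deform the lines of $P$ while forcing them to have a pole with small residue. If the deformed lines moved away from $P$ faster than linearly in the residue, their leading terms would span a subsheaf of nonnegative degree. So the motion is linear, and this produces enough sections to identify the bundle.

\begin{ex}
The following are the models to keep in mind.
\begin{enumerate}
\item Let $\cX$ be the total space of $\cO_{\PP^k}(-1)^{k+1}$, with the function $t=\sum x_iy_i$ given by the Euler sequence. Then $\cX_0=T^*\PP^k$, the other fibers are affine, and the contraction of the zero section is a vanishing contraction. The base changes $t\mapsto t^b$ give further examples.
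\item Let $M$ be a projective hyper-K\"ahler $2k$-fold of Picard number at least three, with a nef and big class $\alpha$ that contracts a Lagrangian $\PP^k$ and nothing else. Deform $M$ so that $\alpha$ and a general ample class remain algebraic, but the class of a line of $\PP^k$ does not. This gives an elementary vanishing contraction. Its product with any projective manifold $S$ with trivial canonical bundle has $Z=\PP^k\times S$.
\end{enumerate}
\end{ex}

\section{Preliminaries}

\subsection{Results from the literature}
We use the following three theorems. The first is the main theorem of \cite{CMSB02}; see also \cite{HN13}.

\begin{thm}\label{thm:cmsb}
Let $P$ be a normal projective variety of dimension $k$. Suppose that $P$ has a covering family of rational curves of dimension $2k-2$ whose members through a general point form a proper family. Then $P\cong\PP^k$.
\end{thm}

The second is Nakano vanishing for semismall maps. It follows from Saito's direct image theorem \cite[Th\'eor\`eme 5.3.1 and \S2.3.7]{Sai88}, because the direct image of the constant Hodge module under such a map is a single Hodge module; compare \cite{dCM02}.

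\begin{thm}\label{thm:nakano}
Let $f\colon X\to Y$ be a projective semismall morphism, with $X$ smooth of dimension $n$. Then $R^qf_*\Omega^p_X=0$ for $p+q>n$.
\end{thm}

The third is due to Cattani, Deligne and Kaplan \cite{CDK95}.

\begin{thm}\label{thm:cdk}
Consider a polarized integral variation of Hodge structure of weight zero on a smooth algebraic variety $C$. The locus of pairs $(t,u)$, where $u$ is an integral Hodge class at $t$ whose norm is at most a given constant, is an algebraic variety finite over $C$.
\end{thm}

\subsection{Isolated exceptional fibers}\label{sec:setup}
Until the end of the proof of Proposition~\ref{prop:local}, we consider a vanishing contraction $f\colon\cX\to\cY$ such that $\cY$ is affine, $K_\cX$ is trivial, and $P=\Exc(f)$ is a normal variety contracted to a point. We let $t$ be a local parameter of $C$ at $0$, and set $k=\dim P$. Every complete irreducible curve of $\cX$ lies in $P$.

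\begin{lem}\label{lem:Pk}
We have $n=2k$ and $P\cong\PP^k$.
\end{lem}

\begin{proof}
Let $U\subset\cX$ be the preimage of a small closed ball around $f(P)$. By Ehresmann's theorem, $U\cap X$ is diffeomorphic to $U\cap\cX_t$ for small $t$. For $t\ne0$ the interior of the latter is Stein, so $H_j(U\cap X,\Q)=0$ for $j>n$. The class of $P$ is nonzero, since an ample line bundle has positive degree on it. Hence $2k\le n$.

Choose a small effective $\Q$-divisor $\Delta$ with $-\Delta$ ample over $\cY$. By \cite[Theorem 1]{Kaw91} applied to $(\cX,\Delta)$, the variety $P$ is covered by rational curves. Take a covering family of minimal degree. Its members through a general point form a proper family, so its dimension is at most $2k-2$ by bend-and-break. On the other hand, a rational curve of $\cX$ moves in a family of dimension at least $\dim\cX-3=n-2$ by \cite[II.1.14]{Kol96}, and all these deformations stay in $P$. Therefore $n=2k$, and Theorem~\ref{thm:cmsb} applies.
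\end{proof}

Let $N=N_{P/X}$. This bundle has rank $k$, and degree $-k-1$ by adjunction.

\begin{lem}\label{lem:negative}
Every nonzero subsheaf of $N$ has negative degree.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Pk} the map $f|_X$ is semismall, so $H^k(X,\Omega_X^p)=0$ for $p>k$. The fibers of $f$ have dimension at most $k$, so $H^k(X,-)$ is right exact on coherent sheaves. Thus $H^k(P,\Omega^p_X|_P)=0$. By Serre duality,
\[
\Hom\bigl(\cO_P(k+1),\ \textstyle\bigwedge^pT_X|_P\bigr)=0\qquad\text{for }p>k.
\]
Let $F\subset N$ have rank $r\ge1$. Its preimage in $T_X|_P$ has rank $k+r$ and degree $k+1+\deg F$. The determinant of this preimage gives a nonzero map $\cO_P(k+1+\deg F)\to\bigwedge^{k+r}T_X|_P$. Hence $\deg F<0$.
\end{proof}

\subsection{The maximal thickening}
Let $I$ be the ideal of $P$ in $\cX$. Suppose that $P$ extends to a subscheme $P_b\subset\cX$ which is flat over $\C[t]/(t^b)$; for $b=1$ we take $P_1=P$. The ideal $J$ of $P_b$ is locally of the form $(y_1,\dots,y_k,t^b)$, where $I=(y_1,\dots,y_k,t)$. The dual $\cN$ of $J/IJ$ is a vector bundle on $P$, and the section $t^b$ of $J$ gives an exact sequence
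\begin{equation}\label{eq:ext}
0\longrightarrow N\longrightarrow\cN\longrightarrow\cO_P\longrightarrow0.
\end{equation}

\begin{lem}\label{lem:thick}
One can choose $b$ and $P_b$ so that every nonzero subsheaf of $\cN$ has negative degree.
\end{lem}

\begin{proof}
A splitting of \eqref{eq:ext} is a subbundle of $J/IJ$ complementary to $t^b$. Its preimage in $J$ is locally of the form $(y_1+c_1t^b,\dots,y_k+c_kt^b,t^{b+1})$, so it defines an extension $P_{b+1}$ of $P_b$. If this process never stopped, we would get a $\C[[t]]$-point of the relative Hilbert scheme, and hence a complete subvariety of positive dimension in an affine scheme. So we may assume that \eqref{eq:ext} does not split.

Let $0\ne F\subset\cN$. If $F\cap N\ne0$, then $\deg F\le\deg(F\cap N)<0$ by Lemma~\ref{lem:negative}. Otherwise $F$ injects into $\cO_P$. If its degree were zero, its double dual would split \eqref{eq:ext}.
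\end{proof}

We fix such $b$, $J$ and $\cN$. Note that $\cN(1)$ has rank $k+1$ and degree zero.

\section{The neighborhood of an exceptional fiber}

The following proposition is the core of the paper.

\begin{prop}\label{prop:key}
Assume that $k\ge2$. For every $x\in P$, every vector of $N(1)_x\subset\cN(1)_x$ is the value at $x$ of a global section of $\cN(1)$.
\end{prop}

\begin{proof}
\emph{Step 1: lines with a pole.}
Identify the complement of a hyperplane of $P$ with $\C^k$, with origin $x$. Choose holomorphic coordinates $(w,y,t)\in\C^k\times\C^k\times\C$ on $\cX$ near $x$, such that $J=(y,t^b)$ and $w$ restricts to the linear coordinates on $P$. After rescaling $w$, the chart contains the ball $|w|\le3$ of $P$.

Let $g\colon Q\to P$ be the blow-up of $x$, with exceptional divisor $e$. Let $p\colon Q\to\Lambda=\PP^{k-1}$ be the projection. Its fibers are the lines $\ell_\lambda$ through $x$, and $g^{-1}(\C^k)$ is the total space of $\cO_\Lambda(-1)$. Let $B$ be a small neighborhood of the zero section in the total space of $\cO_\Lambda(-1)^{k}$, and write its points as $(\lambda,\rho)$. For a nonzero point $q\in\ell_\lambda\cap\C^k$, the ratio $\rho/q\in\C^k$ is well defined.

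Cover $Q\times_\Lambda B$ by the open sets $\{|w(q)|>1\}$, which includes the points at infinity, and $\{|w(q)|<2\}$. Take the product of the first with $\cX$ and of the second with $\C^{2k+1}$. Glue these two products, near the graph of $g$, by
\begin{equation}\label{eq:glue}
(w,y,t)\longmapsto(w,\ y-\rho/q,\ t).
\end{equation}
Using a cutoff function, extend the graph of $g$ to a $C^\infty$ section over $Q\times_\Lambda B$, and keep only a tubular neighborhood of this section. We obtain a complex manifold $\cW$ with a submersion $\cW\to Q\times_\Lambda B$. Over $\rho=0$ it is a neighborhood of the graph of $g$ in $Q\times\cX$.

The ideals $\cI=(I,\rho)$ and $\cJ=(J,\rho)$ are compatible with \eqref{eq:glue}, so they are defined on $\cW$. The zero set of $\cI$ is an open subset of $Q\times P$. On it, the dual $\cN^+$ of $\cJ/\cI\cJ$ is an extension
\begin{equation}\label{eq:plus}
0\longrightarrow\cN\longrightarrow\cN^+\longrightarrow\cO_\Lambda(-1)^k\longrightarrow0,
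\end{equation}
where we omit pullbacks from the notation. It is split over each of the two open sets, and the splittings differ by $\rho\mapsto(\rho/q,0)$.

\smallskip
\emph{Step 2: the space of sections.}
Let $\Sigma\to B$ be the reduced complex space that parametrizes the sections of $\cW$ over the lines $\ell_\lambda\times\{\rho\}$. It is open in a relative Douady space \cite{Pou69}. The inclusions $\ell_\lambda\subset P$, with $\rho=0$, form a copy of $\Lambda$ in $\Sigma$, and we work in an arbitrarily small neighborhood of this compact set.

The zero set $M\subset\Sigma$ of $\rho$ consists of maps $\ell_\lambda\to\cX$ close to the inclusion. Their images are complete curves, so they lie in $P$. Thus $M$ is the connected manifold of linear embeddings $\ell_\lambda\to P$ close to the inclusion, and $\dim M=\dim\Lambda+2k+1$. By the usual obstruction theory for sections (as in \cite[II.1.7]{Kol96}), every irreducible component of $\Sigma$ has dimension at least
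\[
\dim B+\chi(\ell_\lambda,T_\cX|_{\ell_\lambda})=\dim B+2k+1=\dim M+k.
\]
Since $M$ is locally cut out by $k$ equations, equality holds.

Let $\widetilde\Sigma$ be the normalized blow-up of the ideal $(\rho)$, and write $\cO(-D)$ for the pullback of this ideal. The blow-up is a closed subspace of $\Sigma\times\PP^{k-1}$. Hence we have a finite map
\[
D_{\rm red}\longrightarrow M\times\PP^{k-1}
\]
between spaces of the same pure dimension, and $\cO(-D)$ is the pullback of $\cO_\Lambda(1)\boxtimes\cO(1)$.

For an automorphism $A$ of $P$ close to the identity, let $\Lambda_A\subset M$ be the section $\lambda\mapsto A|_{\ell_\lambda}$. Let $r\in\PP^{k-1}$. Since $\Lambda_A\times\{r\}$ is a submanifold of dimension $k-1$, every irreducible component $D'$ of its preimage in $D_{\rm red}$ has dimension at least $k-1$. So $D'\to\Lambda$ is finite and surjective, and $\cO(-D)|_{D'}$ is the pullback of $\cO_\Lambda(1)$.

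\smallskip
\emph{Step 3: the sections move linearly in $\rho$.}
Let $\mathfrak a$ be the pullback of the ideal $\cJ$ under the evaluation map $Q\times_\Lambda\widetilde\Sigma\to\cW$. It contains $\cO(-D)$, and we claim that
\begin{equation}\label{eq:linear}
\mathfrak a=\cO(-D).
\end{equation}
Let $\varepsilon$ be the minimum of $\operatorname{ord}_E\mathfrak a/\operatorname{ord}_ED$ over the irreducible components $E$ of $Q\times_\Lambda D_{\rm red}$. Then $0<\varepsilon\le1$. By normality, it suffices to prove that $\varepsilon=1$.

Suppose that $\varepsilon=m/h<1$. Normality gives $\mathfrak a^h\subset\cO(-mD)$. The pullback of $\cI$ vanishes on $Q\times_\Lambda D_{\rm red}$, so on this space we obtain a nonzero homomorphism
\[
\Sym^h(\cJ/\cI\cJ)=\cJ^h/\cI\cJ^h\longrightarrow\cO(-mD).
\]
It kills every monomial containing a coordinate of $\rho$, because $1+(h-1)\varepsilon>m$. It is therefore a section $\sigma$ of $\Sym^h\cN\otimes\cO(-mD)$. Its coordinates are the monomials of degree $h$ in the pullbacks of $y_1,\dots,y_k,t^b$, divided by a common factor. So they satisfy the Veronese equations, and wherever $\sigma$ is nonzero it determines a line in the fiber of $\cN$.

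Every point of $M$ close enough to $\Lambda$ lies on some $\Lambda_A$. We can thus choose $A$, $r$ and $D'$ as in Step~2 so that $\sigma$ does not vanish identically on the projective variety $Q'=Q\times_\Lambda D'$. The evaluation $g'\colon Q'\to P$ is the composition of the finite map $Q'\to Q$ with $A\circ g$, and
\[
0\ne\sigma\in H^0\bigl(Q',\ g'^*\Sym^h\cN\otimes\cO_\Lambda(m)\bigr).
\]
Let $F\subset\cN$ be the saturated subsheaf whose fiber at a general point of $P$ is spanned by the lines determined by $\sigma$ at the preimages of that point. Then $F\ne0$.

Let $\ell\subset P$ be a general line. It avoids $A(x)$, so it lifts to $Q$, and $\cO_\Lambda(1)$ has degree one on the lift. Let $\Gamma$ be the normalization of an irreducible component of $g'^{-1}(\ell)$, and let $\delta$ be its degree over $\ell$. The section $\sigma$ defines a line subbundle $L_\Gamma$ of the pullback of $F|_\ell$, together with a nonzero section of $L_\Gamma^h\otimes\cO_\Lambda(m)$. Hence
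\[
\deg L_\Gamma\ge-\varepsilon\delta>-\delta.
\]
It follows that every homomorphism $F|_\ell\to\cO_\ell(-a)$ with $a\ge1$ kills all the $L_\Gamma$. These span $F$ at a general point of $\ell$, so the homomorphism is zero. Thus $F|_\ell$ has no summand of negative degree, and $\deg F\ge0$. This contradicts Lemma~\ref{lem:thick}, and \eqref{eq:linear} is proved.

\smallskip
\emph{Step 4: construction of the sections.}
Let $0\ne v\in\C^k$, and take $D'$ as in Step~2 with $A$ the identity and $r=[v]$. By \eqref{eq:linear}, we have a homomorphism $\cJ/\cI\cJ\to\cO_\Lambda(1)$ on $Q\times_\Lambda D'$. In other words, we have a section of $\cN^+\otimes\cO_\Lambda(1)$ whose image in $\cO^k$ under \eqref{eq:plus} is the constant $v$. Taking the trace of the finite map $Q\times_\Lambda D'\to Q$ and dividing by its degree, we get a section with the same property on $Q$.

In the two splittings of \eqref{eq:plus}, this section is given by sections of $g^*\cN\otimes p^*\cO_\Lambda(1)$, say $s_\infty$ over $\{|w|>1\}$ and $s_0$ over $\{|w|<2\}$, such that
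\[
s_\infty=s_0+(v/q,0).
\]
So $s_\infty$ extends to all of $Q$, with a simple pole along $e$ and residue $(v,0)$. Now $p^*\cO_\Lambda(1)\otimes\cO(e)=g^*\cO_P(1)$. Hence $s_\infty$ is the pullback of a section of $\cN(1)$, whose value at $x$ is $(v,0)\in N(1)_x$.
\end{proof}

\begin{prop}\label{prop:local}
We have $N\cong\Omega_P^1$, and an analytic neighborhood of $P$ in $X$ is isomorphic to a neighborhood of the zero section of $T^*\PP^k$.
\end{prop}

\begin{proof}
If $k=1$, then $N\cong\cO(-2)$. Let $k\ge2$. Suppose that all global sections of $\cN(1)$ lie in $N(1)$. By Proposition~\ref{prop:key} they generate $N(1)$, which is impossible because $\deg N(1)=-1$. So some section does not lie in $N(1)$, and $\cN(1)$ is generated by global sections at a general point. Since it has degree zero, it is trivial. Then \eqref{eq:ext} presents $N$ as the kernel of a surjection $\cO_P(-1)^{k+1}\to\cO_P$, and so $N\cong\Omega^1_P$.

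The obstructions to identifying the formal neighborhood of $P$ with that of the zero section of $N$ lie in $H^1(P,T_P\otimes\Sym^mT_P)$ for $m\ge1$ and in $H^1(P,\Omega^1_P\otimes\Sym^mT_P)$ for $m\ge2$ \cite{Gra62,Gri66}. These groups vanish by Bott's theorem. Finally, formally equivalent neighborhoods of exceptional sets are analytically equivalent \cite{Gra62,HR64}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Replace $\cY$ by an affine open set which meets $S$ and no other component of $f(\Exc(f))$. Cut by $d=\dim S$ general hyperplanes. By Bertini's theorem, their intersection $\cX'\subset\cX$ is smooth over $C$ near $X$. Its canonical bundle is trivial by adjunction. The hyperplanes meet $S$ in finitely many general points. Localize at one of them and take the Stein factorization. We are then in the situation of \S\ref{sec:setup}, with relative dimension $n-d$. The theorem follows from Lemma~\ref{lem:Pk} and Proposition~\ref{prop:local}.
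\end{proof}

\section{Elementary contractions in a projective family}

Let $\pi$ be as in Theorem~\ref{thm:main2}, and let $f$ be an elementary vanishing contraction at $0$. Write $i\colon Z\to X$ for the inclusion and $p\colon Z\to S$ for the projection, and set $d=\dim S$.

At any point $s\in S$, choose $d$ functions on $\cY$ which restrict to local coordinates of $S$. Their differentials on $X$ are independent along the fiber $Z_s$, so their common zero set is a slice as in \S\ref{sec:setup}. Therefore
\begin{equation}\label{eq:fibers}
n=d+2k,\qquad Z_s\cong\PP^k,\qquad N_{Z/X}|_{Z_s}\cong\Omega^1_{\PP^k}\qquad\text{for all }s\in S.
\end{equation}
Consider the maps
\[
c=i_*p^*\colon H^d(S)\to H^n(X),\qquad c^*=p_*i^*\colon H^n(X)\to H^d(S).
\]
They are adjoint for the intersection forms. By \eqref{eq:fibers}, the composition $c^*c$ is multiplication by $p_*c_k(N_{Z/X})=(-1)^k(k+1)$.

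Let $\Omega_t$ be a holomorphic family of nowhere vanishing $n$-forms on the fibers near $0$. We identify $H^n(\cX_t)$ with $H^n(X)$ by parallel transport.

\begin{lem}\label{lem:period}
There are an integer $b\ge1$ and a nowhere vanishing holomorphic $d$-form $\eta$ on $S$ such that $c^*[\Omega_t]=t^{kb}[\eta]+O(t^{kb+1})$.
\end{lem}

\begin{proof}
By \eqref{eq:fibers}, we have $h^0(N_{Z_s/X})=d$ and $h^1(N_{Z_s/X})=1$. Hence, near $[Z_s]$, the relative Hilbert scheme $\cH$ is defined by one equation in $\C^d\times C$. The subschemes close to $Z_s$ are contracted by $f$, so they are exactly the nearby fibers of $p$. The zero set of the equation is therefore $\{t=0\}$, and the equation is $t^b$ times a unit. So, near $S$, the scheme $\cH$ is smooth over $\C[t]/(t^b)$, and it has no section over $\C[t]/(t^{b+1})$.

Trivialize $\cH$ and its universal $\PP^k$-bundle in the $C^\infty$ category, and extend the resulting jet of maps. This gives a smooth family of $C^\infty$ maps $\nu_t\colon Z\to\cX_t$, for small real $t$, such that $\nu_0=i$ and
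\[
\bar\partial(\nu_t|_{Z_s})=t^b\omega_s+O(t^{b+1}).
\]
Up to sign, the class of $\omega_s$ in $H^1(Z_s,N_{Z/X})=H^1(\PP^k,\Omega^1)$ is the obstruction to extending $Z_s$ one order further. It is therefore a nonzero multiple of the hyperplane class. So its $k$-th power is a nonzero element of
\[
H^k(Z_s,\det N_{Z/X})=H^k(Z_s,K_Z|_{Z_s})=(K_S)_s,
\]
where we use $\Omega_0$ to trivialize $K_X$.

The class $c^*[\Omega_t]$ is represented by the integral of $\nu_t^*\Omega_t$ along the fibers of $p$. To compute this integral, one inserts $k$ vertical vectors of type $(0,1)$, and each of them contributes a factor $t^b\omega_s+O(t^{b+1})$. In the leading term, the remaining vectors are pushed forward by the holomorphic map $\nu_0$. So the integral is $t^{kb}\eta+O(t^{kb+1})$, where $\eta$ is a $(d,0)$-form whose value at $s$ is a nonzero constant times $[\omega_s]^k$. The integral is a closed form for every $t$. Hence $\eta$ is closed, and so it is holomorphic.
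\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Part (1) follows from \eqref{eq:fibers} and Lemma~\ref{lem:period}.

For (2), consider the smallest rational sub-Hodge structure of $H^n$ of a very general fiber that contains $H^{n,0}$. It is invariant under monodromy, and it defines a subvariation $\TT\subset R^n\pi_*\Q$. Cup product with a divisor class of a very general fiber is a morphism of Hodge structures that kills $H^{n,0}$, so it kills $\TT$. In particular, $\TT$ is primitive for a $\pi$-ample class and is polarized by the intersection form. Let $\TT_\Z$ be its integral part. The orthogonal projection $\mathrm{pr}$ onto $\TT$ sends integral classes into the dual lattice $\TT_\Z^\vee$.

Suppose that there is an elementary vanishing contraction $f$ at a point $0\in C$. Let $\alpha$ be the pullback of a relatively ample class of $\cY$, and let
\[
H_\alpha=\ker\bigl(\alpha\colon H^n(X,\Q)\to H^{n+2}(X,\Q)\bigr).
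\]
Then $\TT_0\subset H_\alpha$. The class $\alpha$ is ample on the nearby fibers, so it satisfies the hard Lefschetz theorem. It follows that the intersection form is nondegenerate on $H_\alpha$, and that $H_\alpha$ is the limit of the primitive cohomology groups of ample classes of $X$ tending to $\alpha$. Hence the intersection form polarizes $H_\alpha$ (compare \cite{dCM02}). The resulting Hodge metric restricts to that of $\TT_0$, which does not depend on $\alpha$.

The map $\psi=(-1)^kcc^*$ is an integral, self-adjoint endomorphism of the Hodge structure $H^n(X)$, and $\psi^2=(k+1)\psi$. It preserves $H_\alpha$, because $\alpha|_Z$ is pulled back from $S$. On $H_\alpha$ it is therefore $k+1$ times an orthogonal projector for the Hodge metric. Thus
\[
u=\mathrm{pr}\circ\psi|_{\TT_0}\in\Hom(\TT_\Z,\TT_\Z^\vee)_0
\]
is an integral Hodge class of operator norm at most $k+1\le n$.

We claim that $u$ does not remain a Hodge class near $0$. Suppose that it does. Then its kernel is a subvariation of $\TT$ near $0$. This kernel contains $H^{n,0}$ at $0$, since $c^*[\Omega_0]=0$. Hodge numbers are constant, so it contains $H^{n,0}$ at all nearby points. By the definition of $\TT$, this forces $u=0$. Since $\psi$ is a positive multiple of an orthogonal projector, it follows that $\psi$ vanishes on $\TT_0$. As $c$ is injective, $c^*$ vanishes on $\TT_0$ too. But $[\Omega_t]\in\TT_0\otimes\C$ for all small $t$, and this contradicts Lemma~\ref{lem:period}.

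So $(0,u)$ is an isolated point of the locus of Hodge classes of bounded norm in the fixed variation $\Hom(\TT_\Z,\TT_\Z^\vee)$, and the bound does not depend on $f$. By Theorem~\ref{thm:cdk}, there are only finitely many such points.
\end{proof}

\begin{rem}\label{rem:final}
Without the normality assumption, the proof of Lemma~\ref{lem:Pk} still shows that every component of an isolated exceptional fiber has normalization $\PP^k$. However, the map $\nu\colon\PP^k\to X$ could be ramified along a divisor. In that case $\nu^*T_X/T_{\PP^k}$ has torsion, which Nakano vanishing does not control, and the leading term in Step~3 could lie in this torsion. We know no example in which this happens, but we have not excluded it.
\end{rem}

\begin{thebibliography}{CMSB02}

\bibitem[AW98]{AW98} M. Andreatta and J. A. Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. \textbf{7} (1998), 253--312.

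\bibitem[CDK95]{CDK95} E. Cattani, P. Deligne and A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

\bibitem[CMSB02]{CMSB02} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[dCM02]{dCM02} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 759--772.

\bibitem[Gra62]{Gra62} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Gri66]{Gri66} P. A. Griffiths, \emph{The extension problem in complex analysis II}, Amer. J. Math. \textbf{88} (1966), 366--446.

\bibitem[HN13]{HN13} A. H\"oring and C. Novelli, \emph{Mori contractions of maximal length}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013), 215--228.

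\bibitem[HR64]{HR64} H. Hironaka and H. Rossi, \emph{On the equivalence of imbeddings of exceptional complex spaces}, Math. Ann. \textbf{156} (1964), 313--333.

\bibitem[Kaw91]{Kaw91} Y. Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kol96]{Kol96} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lau81]{Lau81} H. B. Laufer, \emph{On $\C\PP^1$ as an exceptional set}, Ann. of Math. Stud. \textbf{100} (1981), 261--275.

\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Pou69]{Pou69} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa \textbf{23} (1969), 451--459.

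\bibitem[Sai88]{Sai88} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Wil92]{Wil92} P. M. H. Wilson, \emph{The K\"ahler cone on Calabi--Yau threefolds}, Invent. Math. \textbf{107} (1992), 561--583; erratum, \textbf{114} (1993), 231--233.

\bibitem[Wi\'s91]{Wis91} J. A. Wi\'sniewski, \emph{On deformation of nef values}, Duke Math. J. \textbf{64} (1991), 325--332.

\bibitem[WW03]{WW03} J. Wierzba and J. A. Wi\'sniewski, \emph{Small contractions of symplectic $4$-folds}, Duke Math. J. \textbf{120} (2003), 65--95.

\end{thebibliography}

\end{document}
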